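\documentclass[11pt,a4paper]{article}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{corollaryA}{Corollary}
\renewcommand{\thecorollaryA}{\Alph{corollaryA}}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\cls}[1]{\ensuremath{\mathsf{#1}}}
\newcommand{\WP}{\mathrm{WP}}
\newcommand{\CWP}{\mathrm{CompressedWP}}
\newcommand{\Oh}{\mathcal{O}}
\newcommand{\eps}{\varepsilon}
\newcommand{\bit}{\{0,1\}}
\newcommand{\go}[1]{\xrightarrow{\,#1\,}}
\newcommand{\wild}{{?}}
\newcommand{\addr}{\mathrm{addr}}
\newcommand{\acc}{\mathrm{acc}}
\newcommand{\last}{\mathrm{last}}
\newcommand{\fld}[1]{\mathtt{#1}}
\newcommand{\op}[1]{\mathrm{#1}}

\title{Thompson's groups: quasi-polynomial LOGDCFL-hardness and an\\
unconditional time lower bound for the compressed word problem}
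\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove two lower bounds for Thompson's group $F$ and all finitely generated groups containing it. First, every language in \cls{LOGDCFL} reduces to the word problem by a projection of length $2^{\Oh(\log^{3/2}n)}$. Hence an algorithm for $F$ in space $\Oh(\log^c n)$ with $c<4/3$ would lower the exponent in the $\log^2 n$ space bound for deterministic context-free languages. Second, with no complexity assumption, the compressed word problem needs time $n^2/\log^{\Oh(1)}n$ on deterministic random access machines. The second bound also holds for Grigorchuk's finitely presented amenable group.
\end{abstract}

\section{Introduction}

The \emph{word problem} $\WP(G)$ of a finitely generated group $G$ asks whether a given product of generators is trivial. In the \emph{compressed word problem} $\CWP(G)$ the product is given by a straight-line program. Barrington \cite{Bar89} discovered that commutators in a finite non-solvable group can evaluate boolean formulas. Bartholdi, Figelius, Lohrey and Wei\ss\ \cite{BFLW} carried this over to many infinite groups. For the Grigorchuk group and Thompson's groups $F<T<V$ they obtained an \cls{ALOGTIME}-hard word problem and a \cls{PSPACE}-complete compressed word problem.

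Among their examples, $F$ has a particularly wide gap between lower and upper bounds. The word problems of free groups and of the Grigorchuk group are in \cls{LOGSPACE}. For $F$ the upper bound is \cls{LOGDCFL}, the closure of the deterministic context-free languages under logspace reductions \cite{LS07,BFLW,Bir22}, and determining the complexity of $\WP(F)$ is posed as an open problem in \cite{BFLW}. One difficulty is that $F$ preserves a linear order. A word over $F$ cannot exchange two states of a machine, so the obvious step-by-step simulation fails even for logspace computations.

We get around this by using a different feature of $F$. The compressed word problem is treated in \cite{BFLW} through embeddings of the form $K\wr H\le K$. In $F$, the corresponding embedding of $K$ into itself can be realized by a \emph{conjugation}. We call groups with this feature \emph{stack groups} (Definition~\ref{def:stack}). In a stack group the same word can be run as a subroutine on top of arbitrary data. Our first result follows from Theorem~\ref{thm:logdcfl}.

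\begin{corollaryA}\label{cor:A}
Every language in \cls{LOGDCFL} is recognized by a family of $F$-programs of length $2^{\Oh(\log^{3/2}n)}$ that can be printed in space $\Oh(\log^{3/2}n)$. Consequently:
\begin{itemize}
\item If $\WP(F)\in\cls{DSPACE}(\log^c n)$ with $c\ge1$, then $\cls{LOGDCFL}\subseteq\cls{DSPACE}(\log^{3c/2}n)$.
\item If $\WP(F)\in\cls{NC}^1$, then every language in \cls{LOGDCFL} has bounded fan-in circuits of depth $\Oh(\log^{3/2}n)$.
\end{itemize}
\end{corollaryA}

The commutator method, applied to $\cls{LOGDCFL}\subseteq\cls{NC}^2$, gives length $2^{\Oh(\log^2n)}$. The exponent $2$ is a natural threshold. Deterministic context-free languages have been known to lie in $\cls{DSPACE}(\log^2n)$ since 1965 \cite{LSH65}, and to our knowledge no bound $\log^{2-\eps}n$ is known. For circuit depth we know of no such bound even for \cls{LOGSPACE}. So if the \cls{ALOGTIME} lower bound for $F$ were tight, both exponents would drop to $3/2$.

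Our second result concerns the compressed word problem. Since $\cls{P}\ne\cls{PSPACE}$ is open, \cls{PSPACE}-completeness does not by itself exclude even a linear time algorithm. Theorem~\ref{thm:lower} does.

\begin{corollaryA}\label{cor:B}
Let $G$ be one of Thompson's groups $F$, $T$, $V$, or Grigorchuk's finitely presented amenable group. There is a constant $c$ such that no deterministic word RAM with logarithmic word size solves $\CWP(G)$ in time $\Oh(n^2/\log^c n)$.
\end{corollaryA}

The bound holds in particular for multitape Turing machines. We know of no earlier superlinear bound for these groups in either model. Much larger bounds are known for groups constructed to be hard, such as the automaton group of W\"achter and Wei\ss\ \cite{WW19}. The proof encodes $t$ steps of a RAM in a straight-line program of size about $\sqrt t$ (Theorem~\ref{thm:slp}). The same encoding shows that a logspace algorithm for $\WP(F)$ would extend Williams' simulation of time in square-root space \cite{Wil25} from Turing machines to RAMs, a case left open in \cite{Wil25} (Corollary~\ref{cor:space}).

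Several ingredients come from earlier work. Square-root speedups by cutting a computation into blocks are due to Dymond and Tompa \cite{DT85} and, for RAMs, to Mak \cite{Mak97}; both use parallel machines. Deriving a polynomial lower bound from a speedup and diagonalization is a known scheme, see \cite{AIK84,Wil25}. The closest instance is the recent near-quadratic bound of Balasubramanian and Majumdar \cite{BM26} for pushdown reachability on multitape Turing machines. Lemma~\ref{lem:recursion} is a form of a theorem of Dymond and Ruzzo \cite{DR00}, and we erase intermediate results by Bennett's method \cite{Ben73}. Iterated wreath products extended by a shift were studied inside $F$ by Brin \cite{Bri05}. Birget \cite{Bir03} encodes circuits in relatives of $V$, where bits can be permuted. Our contribution is to carry out the two simulations with group elements that pass information in one direction only.

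We do not determine the complexity of $\WP(F)$ exactly, since the reduction in Corollary~\ref{cor:A} has quasi-polynomial length.

\section{General notations}

The empty word is $\eps$. Positions in a word $u$ are numbered from $1$, and $u[i]$ is the $i$-th letter. A \emph{pattern} is a word $\pi\in\{0,1,\wild\}^*$. A bit string $u$ of the same length \emph{matches} $\pi$ if $u[i]=\pi[i]$ whenever $\pi[i]\ne\wild$.

For group elements, and for words over generators, we put $g^h=h^{-1}gh$ and $[g,h]=g^{-1}h^{-1}gh$. Groups act on the right. Generating sets are finite, closed under inverses and contain $1$.

\section{Groups}

\subsection{Thompson's groups}

The group $F$ is formed by the increasing piecewise linear homeomorphisms of $[0,1]$ with finitely many breakpoints, all dyadic, whose slopes are powers of $2$. It is finitely presented and contained in $T$ and $V$. We need one standard fact \cite[Lemma~4.2]{CFP96}: any closed interval with dyadic endpoints in $[0,1]$ can be mapped onto any other by a piecewise linear map of this kind.

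\subsection{Grigorchuk's finitely presented group}\label{sec:grig}

The Grigorchuk group $\Gamma=\langle a,b,c,d\rangle$ acts on the tree $\bit^*$. Write $(g_0,g_1)$ for the automorphism that fixes the first level and acts as $g_i$ below the vertex $i$. Then $a$ exchanges the two subtrees of the root, and $b=(a,c)$, $c=(a,d)$, $d=(1,b)$. The normal closure $N$ of $[b,a]$ contains $N\times N$ and has finite index in the infinite torsion group $\Gamma$; see \cite{BFLW}. In particular $N$ is non-abelian.

The substitution $\sigma\colon a\mapsto aca,\ b\mapsto d,\ c\mapsto b,\ d\mapsto c$ defines an injective endomorphism of $\Gamma$. The ascending HNN-extension
\[
\widetilde\Gamma=\langle\Gamma,\tau\mid g^\tau=\sigma(g)\ (g\in\Gamma)\rangle
\]
is finitely presented and amenable \cite{Gri98}.

\section{Complexity theory}

\subsection{$G$-programs}

A \emph{$G$-program} for inputs $x\in\bit^n$ is a sequence of instructions $\langle i,a,a'\rangle$, where $1\le i\le n$ and $a,a'$ are generators of $G$. Such an instruction evaluates to $a$ if $x[i]=1$ and to $a'$ otherwise. The program accepts $x$ if the resulting word is trivial in $G$. Programs are concatenated and inverted like words, and a word is regarded as a program that ignores its input. A change of generators changes lengths by a constant factor, so any fixed elements of $G$ may be treated as generators.

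\subsection{\cls{LOGDCFL} and recursions of bounded width}

Every language in \cls{LOGDCFL} is accepted in polynomial time by a deterministic logspace machine with an additional pushdown \cite{Sud78}. We use the following consequence, which is essentially contained in \cite{DR00}. We prove it in the form we need.

\begin{lemma}\label{lem:recursion}
Let $L\subseteq\bit^*$ be in \cls{LOGDCFL}. For each input length $n$ there are $b=\Oh(\log n)$, $J=\Oh(\sqrt{\log n})$ and $a_0\in\bit^b$, and for each $x\in\bit^n$ there are functions $f_0,\dots,f_{J^2}\colon\bit^b\to\bit^b$, with the following properties.
\begin{enumerate}
\item[(a)] For each $a$, the value $f_0(a)$ depends on at most one bit of $x$.
\item[(b)] We have $f_{k+1}(a)=\beta_k(a,v_1,\dots,v_{10})$, where $v_i=f_k(\alpha_{k,i}(a,v_1,\dots,v_{i-1}))$, for functions $\alpha_{k,i}$ and $\beta_k$ that do not depend on $x$.
\item[(c)] The first bit of $f_{J^2}(a_0)$ is $1$ if and only if $x\in L$.
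\end{enumerate}
The parameters, the dependence in (a) and the functions in (b) are computable in space $\Oh(\log n)$.
\end{lemma}

\begin{proof}
Combine the control state, the work tape and the head positions of the machine into a \emph{state} of $\Oh(\log n)$ bits. By splitting steps we may assume that each state $\theta$ either pushes or pops. A pushing state pushes a symbol determined by $\theta$, and its successor is determined by $\theta$ and the scanned input bit. The successor of a popping state is determined by $\theta$ and the removed symbol. A popping state on an empty pushdown is \emph{blocked}. We may assume that the actual computation starts with an empty pushdown, is never blocked, and after polynomially many steps stays forever in an accepting or a rejecting pushing state. Choose $J$ such that this happens within $2^{J^2}$ steps.

A \emph{segment of order $k$} is a triple $(\theta,t,j)$ with $t\le2^k$ such that the run from $\theta$ and the empty pushdown makes $t$ steps and then has height at least $j$. It stands for the lowest $j$ symbols of the pushdown at that time. A segment is truncated by decreasing $j$, and $(\theta,0,0)$ is an empty segment.

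An argument of $f_k$ encodes a segment $\gamma$ of order $k$, a state $\theta$ and a budget $s\le2^k$. Consider the run from $\theta$ with pushdown $\gamma$, stopped after $s$ steps or when it is blocked. The value of $f_k$ is the \emph{summary} of this run, which consists of
\begin{itemize}
\item a bit telling whether the final state is accepting,
\item the duration $d$, the final state and the final height $\eta$,
\item the minimal height $\mu$, the first time $d'$ at which it is attained, and the state $\theta'$ at that time.
\end{itemize}
The final pushdown is then $\gamma$ truncated to height $\mu$, with the segment $(\theta',d-d',\eta-\mu)$ on top. A segment of order $0$ is empty or is the symbol pushed by its state, so (a) holds. For (c), let $a_0$ encode an empty segment, the initial state and the budget $2^{J^2}$.

For (b), suppose that a pushdown is given as a list of $r\ge1$ segments of order $k$. A \emph{phase} advances the machine by a given number of at most $2^k$ steps, as follows. Call $f_k$ on the top segment. If the budget is used up, replace that segment by the two segments described above. Otherwise the segment has been emptied, and we delete it and repeat with the remaining budget. If it was the last segment, the whole run is blocked and we keep an empty segment. A phase makes at most $r$ calls and leaves at most $r+1$ segments.

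To compute $f_{k+1}$ on $\gamma=(\theta_0,t,j)$, $\theta$ and $s$, start in $\theta_0$ with one empty segment and advance $t$ steps in two phases. Truncating the result to height $j$ represents $\gamma$ by at most three segments of order $k$. Now start in $\theta$ on this list and advance $s$ steps in two more phases. The calls of these last two phases summarize consecutive parts of the desired run. For each call we know the total height of the segments below, so we can assemble the summary of the whole run. Altogether there are at most $1+2+3+4=10$ calls, and we add dummy calls to get exactly ten. The bookkeeping takes space $\Oh(\log n)$. On invalid data we let $f_0$ and the bookkeeping return default values, and we define $f_{k+1}$ everywhere by (b).
\end{proof}

\subsection{Random access machines}

A \emph{word RAM} with word size $w$ has a finite deterministic program $\Pi$, finitely many registers and $2^w$ memory cells, each holding $w$ bits. Its instructions are indirect loads and stores, conditional jumps, and the usual arithmetic and boolean operations. Initially the input bits occupy the first cells, the input length is in a register, and everything else is zero. Logarithmic word size means $w=\Theta(\log n)$ on inputs of length $n$.

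A group element cannot overwrite information, so we replace stores by additions.

\begin{definition}
A \emph{memory system} consists of a \textsf{nand}-circuit $\delta\colon\bit^{b+1}\to\bit^b$ and initial states $s_1,\dots,s_\nu\in\bit^b$. Fixed positions of a state $s$ encode a bit $\acc(s)$, an address $\addr(s)$ and an increment $\Delta(s)\in\{-1,0,1\}$, where $\Delta(0^b)=0$. For $i\ge\nu$ let
\begin{equation}\label{eq:system}
v_i=\sum_{k\le i,\ \addr(s_k)=\addr(s_i)}\Delta(s_k),\qquad s_{i+1}=\delta(s_i,v_i).
\end{equation}
We require that for every address, all partial sums of its increments, taken in chronological order, lie in $\bit$.
\end{definition}

\begin{lemma}\label{lem:system}
Given $\Pi$, $w$, an input $x$ of length $n<2^w$ and $t\ge n$, let $\rho=|\Pi|+w+\log t$. There are a memory system with $\nu=n+1$ and $|\delta|\le\rho^{\Oh(1)}$, and a time $t'=\Oh(wt)$, such that $\acc(s_{t'})=1$ if and only if $\Pi$ accepts $x$ within $t$ steps. They can be computed in time $(n+1)\rho^{\Oh(1)}$ and space $\rho^{\Oh(1)}$.
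\end{lemma}

\begin{proof}
Addresses refer to single bits of the memory. A state holds the program counter, the registers and a counter for the substeps of an instruction. A load reads $w$ bits with increment $0$. A store handles each bit in two steps: it reads the old value and then adds the difference between the new and the old value. Every other instruction has a circuit of size $w^{\Oh(1)}$. Idle steps make all instructions take the same number $\Oh(w)$ of steps. The first $n$ states write $x$, and $s_{n+1}$ is the initial state of $\Pi$. After halting the system idles, and $\acc$ records whether it has accepted.
\end{proof}

\section{Stack groups}

\begin{definition}\label{def:stack}
A finitely generated group $G$ is a \emph{stack group} if there are a non-abelian subgroup $K\le G$ and elements $p\in G$ and $h\in K$ such that
\begin{enumerate}
\item[(a)] $K^p\le K$,
\item[(b)] $K^p$ and $K^{ph}$ commute elementwise.
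\end{enumerate}
It is a stack group \emph{with insertion} if in addition
\begin{enumerate}
\item[(c)] there is $q\in K$ with $g^q=g^p$ for all $g\in K^p\cup K^{ph}$.
\end{enumerate}
\end{definition}

Both properties pass to finitely generated overgroups.

\begin{lemma}\label{lem:F}
Thompson's groups $F$, $T$ and $V$ are stack groups with insertion.
\end{lemma}

\begin{proof}
It suffices to treat $F$. Let $K\cong F$ consist of the elements supported in $[\frac14,\frac34]$. Choose $p\in F$ mapping this interval onto $[\frac38,\frac12]$, and $h\in K$ mapping $[\frac38,\frac12]$ onto $[\frac12,\frac58]$. Then $K^p$ and $K^{ph}$ are supported in these two intervals, respectively, which gives (a) and (b). The interval $[\frac38,\frac58]$ and its image under $p$ have dyadic endpoints and lie in $(\frac14,\frac34)$. So the restriction of $p$ to $[\frac38,\frac58]$ extends to some $q\in K$, which gives (c).
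\end{proof}

\begin{lemma}\label{lem:Grig}
The group $\widetilde\Gamma$ is a stack group.
\end{lemma}

\begin{proof}
Checking the generators shows that $\sigma(g)=(\vartheta(g),g)$ for a homomorphism $\vartheta$ with $\vartheta(b)=1$. Hence $\sigma(g)=(1,g)\in N$ for $g\in N$. Take $K=N$, $p=\tau^2$ and $h=[b,a]=(ac,ca)$. Then $K^p\le K$ acts only below the vertex $11$. Since $h$ maps $11$ to $10$, the group $K^{ph}$ acts only below $10$.
\end{proof}

For the rest of this section fix a stack group $G$. Put $p_0=p$ and $p_1=ph$, and for $u=c_1\cdots c_m\in\bit^*$ put $p_u=p_{c_m}\cdots p_{c_1}$. For $g\in K$ and a pattern $\pi$ define $\pi*g\in K$ by
\begin{equation}\label{eq:pattern}
\eps*g=g,\qquad (c\pi)*g=(\pi*g)^{p_c}\quad(c\in\bit),\qquad(\wild\pi)*g=(\pi*g)^{p_0}(\pi*g)^{p_1}.
\end{equation}
For bit strings this gives $u*g=g^{p_u}$ and $(uz)*g=u*(z*g)$. In general $\pi*g$ is the product of the $u*g$ over all $u$ matching $\pi$. If $g$ is a word, then \eqref{eq:pattern} defines a word of length at most $2^{|\pi|}(|g|+6)$.

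For $E\in G$ and $u,v\in\bit^*$ we write
\[
u\go{E}v\qquad\text{if}\qquad(u*g)^E=v*g\ \text{ for all }g\in K.
\]
One should read $u$ as the content of a stack whose top is on the left.

\begin{lemma}\label{lem:rules}
The following rules hold.
\begin{enumerate}
\item[(i)] If $u\go{E}v$, then $v\go{E^{-1}}u$ and $uz\go{E}vz$ for all $z$. If also $v\go{E'}v'$, then $u\go{EE'}v'$.
\item[(ii)] We have $\eps\go{p_u}u$ and $0\go{h}1$. If $G$ has insertion, then $z\go{q}0z$ for all $z\ne\eps$.
\item[(iii)] Let $g\in K$ and $|u|=|\pi|$. If $u$ does not match $\pi$, then $u\go{\pi*g}u$. If $u$ matches $\pi$ and $z\go{g}z'$, then $uz\go{\pi*g}uz'$.
\end{enumerate}
\end{lemma}

\begin{proof}
Rule (i) follows from $z*K\le K$. Rule (ii) follows from the definitions and, for $q$, from condition (c) and rule (i).

For (iii), let $u'\ne u$ have the same length as $u$, and let $y$ be their longest common prefix. One of $u*K$ and $u'*K$ lies in $(K^{p})^{p_y}$ and the other in $(K^{ph})^{p_y}$, so they commute. Thus the factors $u'*g$ of $\pi*g$ with $u'\ne u$ centralize $u*K$. This proves the first claim. For the second, only the factor $u*g$ matters, and for all $g'\in K$ we have
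\[
((uz)*g')^{u*g}=((z*g')^g)^{p_u}=(uz')*g'.\qedhere
\]
\end{proof}

So $\pi*h$ changes bit $|\pi|+1$ from $0$ to $1$ if the bits above it match $\pi$, and $\pi*h^{-1}$ changes it from $1$ to $0$. A bit can be controlled only by bits above it. We use these rules without further reference. The next lemma turns a bit of the stack into an instance of the word problem. Fix non-commuting $g_1,g_2\in K$.

\begin{lemma}\label{lem:test}
Let $\eps\go{A}y$ and $1\le i\le|y|$. Put $\pi=\wild^{i-1}1\wild^{|y|-i}$ and $B=p\,A\,(\pi*h)\,A^{-1}$. Then $[g_1^B,g_2^p]=1$ if and only if $y[i]=1$.
\end{lemma}

\begin{proof}
The four factors of $B$ give $\eps\to0\to y0\to y\,y[i]\to y[i]$. If $y[i]=1$, then $g_1^B=g_1^{ph}$ commutes with $g_2^p$. Otherwise the commutator equals $[g_1,g_2]^p\ne1$.
\end{proof}

\section{Stack groups with insertion simulate \cls{LOGDCFL}}

\begin{theorem}\label{thm:logdcfl}
Let $G$ be a stack group with insertion. Every language in \cls{LOGDCFL} is recognized by a family of $G$-programs of length $2^{\Oh(\log^{3/2}n)}$. The program for input length $n$ can be printed in space $\Oh(\log^{3/2}n)$.
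\end{theorem}

There are two ways to evaluate the recursion of Lemma~\ref{lem:recursion}. Keeping its arguments on the stack costs $\Oh(b)$ bits per level, and acting below $m$ unknown bits costs length $2^{\Oh(m)}$. Using a separate program for each argument costs a factor $2^{\Oh(b)}$ per level. Either method alone gives length $2^{\Oh(\log^2n)}$. However, a program for a fixed argument runs on top of the stack, and its length does not depend on what lies below. We therefore use the second method once every $J$ levels and the first in between.

A word $E$ \emph{inserts} a function $\varphi\colon\bit^m\to\bit^r$ if $uz\go{E}u\varphi(u)z$ for all $u\in\bit^m$ and all $z\ne\eps$. The word $I_m=\wild^m*q$ inserts a single $0$.

\begin{lemma}\label{lem:table}
For every $\varphi\colon\bit^m\to\bit^r$ there is a word $T_\varphi$ of length $2^{\Oh(m+r)}$ such that $u0^r\go{T_\varphi}u\varphi(u)$ for all $u\in\bit^m$, and $u\go{T_\varphi}u$ whenever $\varphi(u)=0^r$. In particular $I_m^rT_\varphi$ inserts $\varphi$.
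\end{lemma}

\begin{proof}
For each $u\in\bit^m$, multiply the words $(u0^{i-1})*h$ for the indices $i$ with $\varphi(u)[i]=1$, in decreasing order of $i$. Let $T_\varphi$ be the product over all $u$. The factors belonging to $u$ write $\varphi(u)$ from right to left, and all other factors leave strings with prefix $u$ unchanged.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:logdcfl}]
Take $b$, $J$ and the $f_k$ from Lemma~\ref{lem:recursion}. For $k=0,J,2J,\dots,J^2$ and $a\in\bit^b$ we construct a program $A_{k,a}$ such that, on every input,
\begin{equation}\label{eq:A}
\eps\go{A_{k,a}}f_k(a)\,0.
\end{equation}
For $k=0$ take $p_{f_0(a)0}$. Each bit $c$ of $f_0(a)$ contributes the letter $p$, followed by $h$ if $c=1$ and by $1$ if $c=0$. By Lemma~\ref{lem:recursion}(a) this choice is a single instruction.

Suppose that the $A_{k,a}$ are given. For $|u|\ge b$ let $\last(u)$ be the last $b$ bits of $u$. For $0\le j\le J$ and $m\ge b$ we define a program $E_{j,m}$ that inserts the function $u\mapsto f_{k+j}(\last(u))$ on $\bit^m$.

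For $j=0$ and $a\in\bit^b$, define $\varphi_a$ on strings $ycu$ with $|y|=b$, $|c|=1$ and $|u|=m$ by setting $\varphi_a(ycu)=y$ if $\last(u)=a$, and $\varphi_a(ycu)=0^b$ otherwise. Let
\begin{equation}\label{eq:E0}
E_{0,m}=I_m^b\prod_{a\in\bit^b}A_{k,a}\,T_{\varphi_a}\,A_{k,a}^{-1}.
\end{equation}
The first factor turns $uz$ into $u0^bz$. The factor for $a\ne\last(u)$ pushes $f_k(a)0$, changes nothing, and removes $f_k(a)0$ again. The factor for $a=\last(u)$ acts as
\[
u\,0^bz\to f_k(a)\,0\,u\,0^bz\to f_k(a)\,0\,u\,f_k(a)\,z\to u\,f_k(a)\,z.
\]

For the step from $j$ to $j+1$, Lemma~\ref{lem:table} provides words $D_1,\dots,D_{10}$ and $D$ that insert the functions
\begin{align*}
u\,a_1v_1\cdots a_{i-1}v_{i-1}&\mapsto\alpha_{k+j,i}(\last(u),v_1,\dots,v_{i-1}),\\
u\,a_1v_1\cdots a_{10}v_{10}&\mapsto\beta_{k+j}(\last(u),v_1,\dots,v_{10}),
\end{align*}
respectively. Here $|u|=m$, and all $a_i$ and $v_i$ have $b$ bits. Put
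\begin{equation}\label{eq:Ej}
C=\prod_{i=1}^{10}D_i\,E_{j,\,m+(2i-1)b},\qquad E_{j+1,m}=C\,D\,C^{-1}.
\end{equation}
By induction, $C$ inserts below $u$ the ten arguments and values from Lemma~\ref{lem:recursion}(b). Then $D$ inserts $f_{k+j+1}(\last(u))$ below them, and $C^{-1}$ deletes them. So $E_{j+1,m}$ is as required. Finally, the program
\[
A_{k+J,a}=p_{a0}\,E_{J,b}\,p_a^{-1}
\]
acts as $\eps\to a0\to a\,f_{k+J}(a)\,0\to f_{k+J}(a)\,0$, which is \eqref{eq:A}. Lemma~\ref{lem:test}, applied to $A_{J^2,a_0}$ with $i=1$, gives a program for the language.

It remains to bound the resources. Unfolding $E_{J,b}$ involves only values $m=\Oh(Jb)$. Hence there is $\Lambda=2^{\Oh(Jb)}$ that bounds the lengths of all the words $I_m^b$, $T_{\varphi_a}$, $D_i$, $D$, $p_{a0}p_a^{-1}$ and of the programs $A_{0,a}$. Let $\ell_k=\max_a|A_{k,a}|$, and for fixed $k$ let $e_j$ be the maximal length of the $E_{j,m}$ that occur. From \eqref{eq:E0} and \eqref{eq:Ej} we get
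\[
e_0\le2^{b+1}(\ell_k+\Lambda),\qquad e_{j+1}+2\Lambda\le20\,(e_j+2\Lambda).
\]
Therefore $\ell_{k+J}+\Lambda\le e_J+2\Lambda\le20^J\,2^{b+2}(\ell_k+\Lambda)$, and so
\[
\ell_{J^2}\le\bigl(20^J\,2^{b+2}\bigr)^J\cdot2\Lambda=2^{\Oh(J^2+Jb)}=2^{\Oh(\log^{3/2}n)}.
\]

The program is printed by unfolding its definition recursively, with products traversed backwards for inverses. Passing from $A_{k+J,a}$ to some $A_{k,a'}$ stores $\Oh(b)$ bits for the arguments and $\Oh(\log\log n)$ bits for each of the $J$ intermediate levels. This happens $J$ times along a branch. The words from Lemma~\ref{lem:table} contain no further calls and are printed in space $\Oh(Jb+\log n)$. The total is $\Oh(\log^{3/2}n)$.
\end{proof}

Together with Lemma~\ref{lem:F} this proves the first statement of Corollary~\ref{cor:A}. For the statement on space, run the algorithm for $\WP(F)$ on the evaluated program and recompute each letter when it is needed. For the statement on depth, substitute the instructions into a circuit of logarithmic depth for $\WP(F)$.

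\section{Compressed word problems of stack groups}

A \emph{straight-line program} (SLP) is an acyclic system of definitions $X=w_X$ with a distinguished start variable, where each $w_X$ is a word over generators and variables. Its \emph{size} is $\sum_X|w_X|$, and its \emph{depth} is the length of a longest chain of dependencies between variables. The problem $\CWP(G)$ asks whether the word derived from the start variable is trivial in $G$. We measure its running time in terms of the size. Inverses of variables can be allowed at the cost of doubling the size.

By \eqref{eq:pattern}, an SLP for a word $g$ extends to one for $\pi*g$ at additional size $\Oh(|\pi|)$. The extension has a variable for every suffix of $\pi$. In particular, \emph{all} the words $\wild^i*g$ with $i\le M$ together cost only $\Oh(M)$.

\subsection{From random access machines to straight-line programs}

\begin{theorem}\label{thm:slp}
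Let $G$ be a stack group. Given a RAM program $\Pi$, a word size $w$, an input $x$ of length $n<2^w$ and $t\ge n$, let $\rho=|\Pi|+w+\log t$. There is an SLP of size $(n+\sqrt t)\rho^{\Oh(1)}$ and depth $\sqrt t\,\rho^{\Oh(1)}$ whose value is trivial in $G$ if and only if $\Pi$ accepts $x$ within $t$ steps. It can be computed in time $(n+\sqrt t)\rho^{\Oh(1)}$ and space $\rho^{\Oh(1)}$.
\end{theorem}

We cut the computation into about $\sqrt t$ blocks. For each block we define a word that pushes its transcript. To read a memory cell, this word pushes and removes the transcripts of all earlier blocks in turn and adds up the increments for that cell. The words acting on transcripts are shared by all blocks, and the loop over the steps of a block is written by repeated doubling. Each block after the initial ones therefore costs only $\Oh(\log t+\log w)$ symbols.

\begin{proof}
Take the memory system and the time $t'$ from Lemma~\ref{lem:system}. Let $m=2^\lambda\ge2$ be the least power of two with $m\ge\sqrt{t'}$. By putting fewer than $m$ states $0^b$ in front of $s_1$, and shifting $t'$ accordingly, we may assume that $m$ divides $\nu$. Block $j$ consists of the times $(j-1)m+1,\dots,jm$. The last block we need is $j^*=\lceil t'/m\rceil=\Oh(m)$.

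\medskip\noindent\emph{Step 1: records.}
A \emph{record} is a bit string with the following fields, from top to bottom:
\[
\fld{idx},\quad\fld{ptr},\quad\fld{sel},\quad\text{mark area},\quad\text{step area},\quad\text{scan area},\quad\fld{v}.
\]
The fields $\fld{idx}$ and $\fld{ptr}$ have $\lambda$ bits, and $\fld{sel}$ and $\fld v$ are single bits. Each area has one bit for each gate of a \textsf{nand}-circuit, in topological order. The outputs of each circuit are distinct gates, and we name their positions as follows.
\begin{itemize}
\item The mark circuit computes a bit $\fld{cur}$, which is $1$ if and only if $\fld{idx}=\fld{ptr}$.
\item The step circuit computes $\fld s=\delta(\fld s^-,\fld v^-)$. A minus sign refers to the record directly above.
\item The scan circuit computes $\fld z$, which equals $\fld s$ if $\fld{sel}=1$ and $\fld z^-$ otherwise. It also computes bits $\fld{up}$ and $\fld{down}$. We have $\fld{up}=1$ if and only if $\fld{cur}=1$, $\addr(\fld z)=\addr(\fld s)$ and $\Delta(\fld z)=1$. The bit $\fld{down}$ is defined in the same way with $\Delta(\fld z)=-1$.
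\end{itemize}
An area is \emph{empty} if all its bits are $0$. To \emph{fill} an empty area is to write the gate values into it. The length $R$ of a record is $\rho^{\Oh(1)}$, and all inputs of a gate lie above that gate.

Let $y_0$ consist of $m$ records with $\fld{idx}=0,\dots,m-1$ and all other bits $0$. The \emph{transcript} $y_j$ of block $j\ge1$ arises from $y_0$ by changing the record for each time $i$ of the block as follows. If $i\ge\nu$, then $\fld v=v_i$. If $i>\nu$, the step area holds the gate values of $\delta(s_{i-1},v_{i-1})$. If $i\le\nu$, it holds $s_i$ at the output positions and zeros elsewhere. In both cases $\fld s=s_i$. Mark and scan areas remain empty, so $\fld{cur}=0$ throughout $y_j$. Our aim is to define words $A_j$ with
\begin{equation}\label{eq:block}
\eps\go{A_j}y_j\qquad(1\le j\le j^*).
\end{equation}

\medskip\noindent\emph{Step 2: operations on records.}
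Records are counted from the top of the stack. Consider a \textsf{nand}-gate at position $i$, and let $\pi$ be the pattern of length $i-1$ with $1$ at the inputs of the gate and $\wild$ elsewhere. The word
\[
(\wild^{i-1}*h)\,(\pi*h^{-1})
\]
changes a $0$ at position $i$ into the value of the gate. Products of such words fill the mark area of the first record, or the step or scan area of the second. Putting a $1$ at the position of $\fld{cur}$ in all patterns gives a \emph{conditional} filling of the step area, which does nothing if $\fld{cur}=0$. Two further pattern words give the \emph{update} of a record, which applies $h$ to $\fld v$ if $\fld{up}=1$ and $h^{-1}$ if $\fld{down}=1$.

Each of these five words $g$ represents an element of $K$ and has an SLP of size $\Oh(R^2)$. The word $\wild^{kR}*g$ performs the same operation $k$ records further down. Also $\wild^{i-1}*h$ sets bit $i$ from $0$ to $1$. So an SLP of size $\Oh(R^2+mR)$ has variables for all these operations within the top $2m+1$ records. From them we form the following products, where $r\in\{m,2m\}$.
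\begin{itemize}
\item $\op{Mark}$ fills the mark areas of records $1,\dots,m$.
\item $\op{Step}$ conditionally fills the step areas of records $2,\dots,m$.
\item $\op{First}$ fills the step area of record $m+1$.
\item $\op{Ptr}_e$, for $0\le e<\lambda$, sets the bit of weight $2^e$ of $\fld{ptr}$ in records $1,\dots,m$.
\item $\op{Sel}_i$, for $1\le i\le m$, sets $\fld{sel}$ in record $i$.
\item $\op{Scan}_r$ pushes the record $0^R$ and then fills the scan areas of records $2,\dots,r+1$, in this order.
\item $\op{Add}_r$ updates records $2,\dots,r+1$.
\end{itemize}
Since $\lambda\le R$, the total size is still $\Oh(R^2+mR)$.

\medskip\noindent\emph{Step 3: reading the memory.}
For $r\in\{m,2m\}$ define, at additional size $\Oh(m)$,
\[
Q_r=\prod_{i=1}^m\op{Sel}_i\;\op{Scan}_r\;\op{Add}_r\;\op{Scan}_r^{-1}\;\op{Sel}_i^{-1}.
\]

\noindent\emph{Claim.} Suppose that the top $r$ records have $\fld{sel}=0$ and empty scan areas, and that record $k$ is the only one among them with $\fld{cur}=1$. Write $\fld s_i$ for the field $\fld s$ of record $i$. Then $Q_r$ adds to the field $\fld v$ of record $k$ the increments $\Delta(\fld s_i)$ with $i\le\min(k,m)$ and $\addr(\fld s_i)=\addr(\fld s_k)$, in increasing order of $i$, provided that all intermediate values lie in $\bit$. It changes nothing else.

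\smallskip\noindent\emph{Proof of the claim.} Consider the $i$-th factor, and number the records as before the push. After $\op{Sel}_i\,\op{Scan}_r$ we have $\fld z=0^b$ in the records above record $i$, and $\fld z=\fld s_i$ in records $i,\dots,r$. The bits $\fld{up}$ and $\fld{down}$ vanish outside record $k$. Since $\Delta(0^b)=0$, the word $\op{Add}_r$ adds $\Delta(\fld s_i)$ to $\fld v$ in record $k$ if $i\le k$ and the addresses agree, and does nothing otherwise. No scan circuit reads a field $\fld v$. So the new string is exactly what $\op{Sel}_i\,\op{Scan}_r$ produces from the original string with the updated $\fld v$, and the last two words lead to that string. This proves the claim.

\medskip\noindent\emph{Step 4: the blocks.}
Let $B_0=\eps$ and
\[
B_j=B_{j-1}\,A_j\,Q_{2m}\,A_j^{-1}.
\]
For $j\le\nu/m$ the transcript is known and we put $A_j=p_{y_j}$. For $j>\nu/m$ we put
\begin{align*}
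L_{j,0}&=\op{Mark}\;\op{Step}\;B_{j-1}\;Q_m\;\op{Mark}^{-1},\\
L_{j,e+1}&=L_{j,e}\;\op{Ptr}_e\;L_{j,e}\;\op{Ptr}_e^{-1}\qquad(0\le e<\lambda),\\
A_j&=p_{y_0}\;A_{j-1}\;\op{First}\;A_{j-1}^{-1}\;L_{j,\lambda},
\end{align*}
where $p_{y_0}$ is a single variable shared by all blocks.

We prove \eqref{eq:block} by induction on $j$. Let $j>\nu/m$. The word $p_{y_0}A_{j-1}$ produces $y_{j-1}y_0$. Then $\op{First}$ fills the step area of the first record of $y_0$ from the last record of $y_{j-1}$, and $A_{j-1}^{-1}$ removes $y_{j-1}$. The word $L_{j,\lambda}$ now runs $L_{j,0}$ once for each common value $0,1,\dots,m-1$ of the fields $\fld{ptr}$, in this order, and finally resets these fields to $0$.

Consider the run with $\fld{ptr}=k-1$, and let $i=(j-1)m+k$. By induction on $k$, apart from $\fld{ptr}$, the records above record $k$ agree with $y_j$. The others agree with $y_0$, except that for $k=1$ the first step area is already filled. The word $\op{Mark}$ makes record $k$ the only one with $\fld{cur}=1$. After $\op{Step}$ its step area is as in $y_j$, so it has $\fld s=s_i$ and $\fld v=0$.

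Next, $B_{j-1}$ pushes each of $y_1,\dots,y_{j-1}$ in turn, applies $Q_{2m}$, and removes it again. By the claim, each pushed transcript is left unchanged, and its increments at the address $\addr(s_i)$ are added to $\fld v$. Then $Q_m$ adds those of records $1,\dots,k$ of the present block. All additions take place in chronological order. By the definition of a memory system the intermediate values lie in $\bit$, as the claim requires. By \eqref{eq:system} the final value is $v_i$. The fields $\fld{idx}$ and $\fld{ptr}$ have not changed, so $\op{Mark}^{-1}$ empties the mark areas. Apart from $\fld{ptr}$, record $k$ now agrees with $y_j$. This proves \eqref{eq:block}.

\medskip\noindent\emph{Step 5: the output.}
The bit $\acc(s_{t'})$ has a known position in $y_{j^*}$. Lemma~\ref{lem:test} gives the desired word at additional size $\Oh(mR)$. The initial blocks cost $\Oh(\nu R)$ in total, and every other block costs $\Oh(\lambda)$. The size is therefore
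\[
\Oh(R^2+(\nu+m)R+j^*\lambda)=(n+\sqrt t)\rho^{\Oh(1)}.
\]
The depth is $\Oh(mR+j^*\lambda)=\sqrt t\,\rho^{\Oh(1)}$. The only memory value needed for the construction is $v_\nu$, which is obtained in one pass over the initial states. The definitions are then written out by loops over their indices within the stated time and space.
\end{proof}

\subsection{An unconditional lower bound}

\begin{theorem}\label{thm:lower}
For every stack group $G$ there is a constant $c$ such that no word RAM with logarithmic word size solves $\CWP(G)$ in time $\Oh(n^2/\log^cn)$.
\end{theorem}

\begin{proof}
Let $M$ be such a RAM, for a constant $c$ to be fixed below. We describe a program $D$, to be run with word size $w(n)=\lceil\log n\rceil^2$ on inputs $x$ of length $n$. It rejects unless $x=1^i0\langle\Pi\rangle$, where $\langle\Pi\rangle$ encodes a program with $|\Pi|\le\log n$. Otherwise it computes the SLP of Theorem~\ref{thm:slp} for $\Pi$, $w(n)$, $x$ and $t=n^2$. It simulates $M$ on this SLP and accepts if and only if the value of the SLP is non-trivial.

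There is a constant $c_0$, independent of $M$, such that for large $n$ the SLP has size at most $n\log^{c_0}n$ and is computed within that time. For large $n$ the words of $M$ are shorter than $w(n)/2$. So $D$ has room for the memory of $M$, and, after enlarging $c_0$ independently of $M$, it simulates a step of $M$ in time $\Oh(\log^{c_0}n)$. The running time of $D$ is thus
\[
\Oh\bigl(n\log^{c_0}n+n^2\log^{3c_0-c}n\bigr).
\]
For $c>3c_0$ this is less than $n^2$ for all large $n$. Take $x=1^i0\langle D\rangle$ with $i$ large. Then $D$ halts on $x$ within $n^2$ steps, and it accepts $x$ if and only if it does not accept $x$ within $n^2$ steps. This is a contradiction.
\end{proof}

Corollary~\ref{cor:B} follows with Lemmas~\ref{lem:F} and~\ref{lem:Grig}. Theorem~\ref{thm:slp} also has a consequence for the ordinary word problem.

\begin{corollary}\label{cor:space}
Let $G$ be a stack group with $\WP(G)\in\cls{DSPACE}(\log^cn)$, where $c\ge1$. Let $t=t(n)\ge n$ be computable in space $\Oh(\log t)$. Then every language decided in time $t$ by a word RAM with word size $\Oh(\log t)$ is in $\cls{DSPACE}(t^{c/2}\log^{\Oh(1)}t)$.
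\end{corollary}

\begin{proof}
The SLP of Theorem~\ref{thm:slp} has size $t^{\Oh(1)}$ and depth $\sqrt t\log^{\Oh(1)}t$. So the logarithm of the length of the derived word is at most $\sqrt t\log^{\Oh(1)}t$. A depth-first traversal that recomputes definitions on demand prints this word in space $\sqrt t\log^{\Oh(1)}t$. Compose it with the algorithm for $\WP(G)$.
\end{proof}

\section{Conclusion and open problems}

A self-embedding that is realized by conjugation lets a group call subroutines. For Thompson's group $F$ this ties the word problem to \cls{LOGDCFL}: if $c_F$ and $c_{\mathrm{DCFL}}$ are the infima of the exponents $c\ge1$ for which $\WP(F)$ and \cls{LOGDCFL}, respectively, lie in $\cls{DSPACE}(\log^cn)$, then
\[
c_F\le c_{\mathrm{DCFL}}\le\tfrac32\,c_F.
\]
It remains open whether $\WP(F)$ is \cls{LOGDCFL}-complete under logspace reductions, and whether every language in \cls{LOGSPACE} has $F$-programs of polynomial length. The loss in Theorem~\ref{thm:logdcfl} comes from \eqref{eq:E0}, where all arguments are enumerated because a computed argument cannot be moved to the top of the stack.

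For the compressed word problem one expects much more than a quadratic lower bound. Our instances cannot give more, since they can be decided in near-quadratic time by running the encoded machine. We also do not know whether a bound $n^{1+\eps}$ can be proved for the Grigorchuk group itself or for $A_5\wr\mathbb Z$, whose compressed word problems are \cls{PSPACE}-complete as well \cite{BFLW}.

\end{document}
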